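\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\bu}{\mathbf u}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\dd}{\mathrm d}
\newcommand{\tl}[2]{\langle#1\rangle_{#2}}

\begin{document}
\title{Permutation polynomials of the form\\ $X^rH(X)$ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study permutation polynomials $X^rH(X)$ of $\F_q$, where $H$ is any polynomial of degree $D\ge1$ with $H(0)\ne0$ and the exponent $r$ is unrestricted. We prove a dichotomy. Either $r$ is congruent modulo $q-1$ to a fraction whose numerator and denominator are bounded in terms of $D$ and the characteristic $p$, or $H$ is a constant times a power of a binomial and $r(p^j-1)\equiv D\pmod{q-1}$ for some $j$. Thus the congruence in the Masuda--Rubio--Santiago conjecture accounts for all but boundedly many exponents, for all $H$ at once. The proof treats lifted Hermite power sums as traces of random products of $p$-adic matrices.
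\end{abstract}

\section{Introduction}

Let $q=p^n$ with $p$ prime. A permutation polynomial of $\F_q$ is a polynomial whose evaluation map on $\F_q$ is bijective. Many of the known examples have the shape $X^rH(X)$, and a basic problem is to decide which exponents $r$ can occur.

If the total degree is below $q^{1/4}$, the Weil bound turns this into a geometric question \cite{vzG}. It gives no direct information when $H$ has small degree but $r$ is arbitrary. In that range, the classification results known to us concern binomials. Masuda and Zieve \cite{MZ} showed that $X^r(X^D+a)$ can permute $\F_p$ only if $\gcd(D,p-1)>\sqrt p-1$. Masuda, Rubio and Santiago \cite{MRS} conjectured that every permutation $X^r(X^{q-1}+a)$ of $\F_{q^e}$ is a linearized binomial composed with a monomial, so that $r(q^j-1)\equiv q-1\pmod{q^e-1}$ for some $j$. This was proved independently by Ni, Pang, Yu and Yuan \cite{NPYY} and by Fan \cite{Fan}. Tang and Fan \cite{TF} then settled $X^r(X^{2(q-1)}+a)$. These proofs rely on the explicit arithmetic of binomial coefficients.

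In this paper $H$ is arbitrary.

\begin{theorem}\label{thm:main}
For every prime $p$ and every $D\ge1$ there is a constant $C$ with the following property. Let $q$ be a power of $p$, let $r\ge1$, and let $H\in\F_q[X]$ have degree $D$ and $H(0)\ne0$. If $f(X)=X^rH(X)$ permutes $\F_q$, then one of the following holds:

(i) $ur\equiv v\pmod{q-1}$ for some integers $1\le u\le C$ and $|v|\le C$;

(ii) $H=b(X^s+a)^m$ for some $a,b,s,m$, and $r(p^j-1)\equiv D\pmod{q-1}$ for some $j\ge0$.
\end{theorem}

The binomials of \cite{MRS} are of type (ii). A polynomial of type (i) is $X^{q/2}(X^2+X+1)$ for $q=2^n$ with $n$ odd, which is the Dickson polynomial of degree $5$ evaluated at $X^{q/2}$. In case (i), $f(X^u)$ agrees on $\F_q^*$ with a Laurent polynomial of bounded degree. We do not classify the coefficients in that case, and our constant $C$ is not explicit.

\begin{corollary}
(a) For fixed $p$ and $D$, only boundedly many residues $r$ modulo $q-1$ occur in permutation polynomials $X^rH(X)$ as above with $H$ not of the form $b(X^s+a)^m$.

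(b) If $a\in\F_{q^e}^*$ and $X^r(X^{(q^e-1)/(q-1)}+a)$ permutes $\F_{q^e}$, then either (i) holds with $C=C(p,e)$, or $r(p^j-1)\equiv e\pmod{q-1}$ for some $j$.
\end{corollary}

Part (a) is immediate. For (b), taking norms shows that $X^r\prod_{i<e}(X+a^{q^i})$ permutes $\F_q$.

The proof starts from an elementary identity. Normalize $H(0)=1$ and write
\[
H(X)=h(X^s)^m,
\]
choosing first $m$ and then $s$ as large as possible. Then $p\nmid s$, the multiplicities of the roots of $h$ have greatest common divisor $1$, and $h$ is \emph{aperiodic}, that is, not a polynomial in $X^j$ for any $j>1$. Let $d=\deg h$, and let $k$ be the number of distinct roots of $h$. Put $N=q-1$, let $\tau$ be the Teichm\"uller character, and define
\[
T(J,S)=\sum_{x\in\F_q,\ xh(x)\ne0}\tau(x)^{-J}\tau(h(x))^S,\qquad
\K=\{\eta\in\Z/N:s\eta=0\}.
\]

\begin{proposition}
If $f$ permutes $\F_q$, then every multiple $(J,S)$ of $(-r,sm)$ in $(\Z/N)^2$ with $S\ne0$ satisfies
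\begin{equation}\label{eq:hermite}
\sum_{\eta\in\K}T(J+\eta,S)=0.
\end{equation}
\end{proposition}
\begin{proof}
Write $(J,S)=z(-r,sm)$. Since $\sum_\eta\tau(x)^{-\eta}$ counts the $s$th roots of $x$, the left side is $\sum_{x\ne0}\tau(f(x))^{sz}$. This vanishes because $sz\ne0$.
\end{proof}

As in \cite{NPYY}, we contradict a lifted power-sum identity by making one term have smaller valuation than all the others. For $k\ge2$ there is no formula for these valuations, and even $T(J,S)\ne0$ is unclear. However, $T(J,S)$ is the trace of a product of $n$ matrices, one for each base-$p$ digit. If $r$ is not a fraction of small height, the digits of a random multiple of $(-r,sm)$ are locally random, and we show that this suffices to control the trace.

Section~2 collects facts on digits and matrix products. Section~3 constructs the matrices, and Section~4 studies their random products. Section~5 separates the terms of \eqref{eq:hermite} for $k\ge2$, and Section~6 treats $k=1$. Theorem~\ref{thm:main} is proved in Section~7.

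\section{Preliminaries}

Let $W$ be the ring of Witt vectors of $\overline{\F}_p$. For a matrix over $W[1/p]$, $v_p$ denotes the least valuation of an entry. The \emph{height} of an integer vector, matrix or linear form is the largest absolute value of a coefficient. We fix $p$ and $D$ throughout. The notation $o(\cdot)$ refers to a sequence of data, and for random quantities it is meant in probability.

\subsection{Digits and entropy}

The base-$p$ digits $Z_i$ of $Z\in\Z/N$ are indexed by \emph{positions} $i\in\Z/n$. An \emph{arc} is a set of consecutive positions, and $\|i\|$ is the distance from $i$ to $n\Z$. The \emph{tail} $\tl Zi$ is the fractional part of $p^{n-i}Z/N$, that is, $0.Z_{i-1}Z_{i-2}\ldots$ in base $p$. A \emph{letter} is a pair of digits. Thus a pair $(J,S)$ has a word on each arc, which we read from low to high positions. We always write $\tilde J=dS-J$.

\begin{lemma}\label{lem:digits}
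(a) Let $(Z^{(1)},\dots,Z^{(e)})$, $e\le4$, be uniform on a subgroup of $(\Z/N)^e$ on which no nonzero linear form of height at most $p^b$ vanishes. On an arc of length $\ell\le b/5$, each choice of digits has probability $(1+O(p^{-b/5}))p^{-e\ell}$.

(b) If $z_0+\sum_{j=1}^3z_jp^{i_j}\equiv0\pmod N$ with integers $|z_j|\le p^b$ and $z_0\ne0$, then some $\|i_j\|\le b+3$.
\end{lemma}
\begin{proof}
(a) Prescribing the digits confines the vector of tails at the top of the arc to a box of side $p^{-\ell}$. By the Erd\H os--Tur\'an--Koksma inequality \cite[Theorem 1.21]{DT}, this vector has discrepancy $O(p^{-b})$.

(b) Otherwise we may take $b+3<i_j<n-b-3$. The sum is then smaller than $N$ in absolute value, so it is zero. Hence $z_0$ is divisible by a power of $p$ exceeding $p^b$, which is impossible.
\end{proof}

A random string of length $\ell\to\infty$ is \emph{nearly uniform given $Y$} if its conditional entropy given $Y$ is within $o(\ell)$ of the maximum. We use two facts.

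(E1) Cut such a string into pieces of fixed length, listed from either end. By the chain rule and Pinsker's inequality, the law of a piece given $Y$ and the earlier pieces is on average within total variation $o(1)$ of uniform. In particular, fixed patterns occur with their expected frequencies.

(E2) Let $\mathcal A$ be a nonsingular integer matrix of bounded size and height $p^{o(\ell)}$, and let $\mathbf Z_0$ be fixed. On any arc, the digits of $\mathbf Z$ and of $\mathcal A\mathbf Z+\mathbf Z_0$ determine each other up to $p^{o(\ell)}$ possibilities, as one sees from the tails at the top of the arc. So this substitution changes the joint entropy of boundedly many arcs by $o(\ell)$.

\subsection{An ultrametric avalanche principle}

For a square matrix $B$ of size at least $2$, put $\operatorname{gap}B=v_p(\wedge^2B)-2v_p(B)$. The next lemma is a $p$-adic form of the avalanche principle of Goldstein and Schlag \cite{GS}.

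\begin{lemma}\label{lem:AP}
Let $B_j,M_j$ ($j\in\Z/R$, $R\ge2$) be invertible matrices with $\operatorname{gap}B_j>2C$ and
\[
v_p(B_{j+1}M_jB_j)\le v_p(B_{j+1})+v_p(M_j)+v_p(B_j)+C.
\]
Then $v_p(\operatorname{tr}M_RB_R\cdots M_1B_1)\le\sum_j(v_p(B_j)+v_p(M_j)+C)$.
\end{lemma}
\begin{proof}
Scale all matrices to valuation $0$. By the Smith normal form, $B_j=x_jy_j+E_j$ with a primitive column $x_j$, a primitive row $y_j$, and $v_p(E_j)>2C$. The hypothesis gives $v_p(y_{j+1}M_jx_j)\le C$. Expand the trace. The term with no $E_j$ is $\prod_jy_{j+1}M_jx_j$. In any other term, each $E_j$ replaces at most two of these factors, so the valuation is strictly larger.
\end{proof}

\section{Lifted Hermite power sums as matrix products}

Write $h=\prod_{j=1}^k(1-\alpha_jX)^{e_j}$, and lift $h$ to $W[X]$ by taking Teichm\"uller representatives of the $\alpha_j$. At position $i$ we use the conjugate of $h$ in which $\alpha_j$ is replaced by $\alpha_j^{p^i}$. We suppress $i$, and mark objects at the next position by a prime. All constants below are uniform in $h$, and hence in the position.

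The construction in this section is classical. Continuity in the exponents is Dwork's Boyarsky principle \cite{Dwork}, and Lemma~\ref{lem:F}(a) follows the argument of Mazur and Deligne--Illusie \cite{DI}. We give the details because we need the precise integral statements.

\subsection{Frobenius matrices}

Let $\Sigma=\{0,\alpha_1^{-1},\dots,\alpha_k^{-1},\infty\}\subset\mathbb P^1_W$. For $a=(a_1,a_2)\in\Z_p^2$, the symbol $g^a=x^{-a_1}h(x)^{a_2}$ has orders
\[
w(a)=(-a_1,\ e_1a_2,\dots,e_ka_2,\ a_1-da_2)
\]
along $\Sigma$. For a divisor $c$ supported on $\Sigma$, of degree $|c|$, let $M(a,c)$ be the first hypercohomology of
\[
\nabla_a=\dd+\dd\log g^a:\ \mathcal O(-c)\longrightarrow\Omega^1(\Sigma-c).
\]
A \emph{state} is a divisor $c=\lceil w(\xi)\rceil$, where $\xi\in(0,1)^2$ and no coordinate of $w(\xi)$ is an integer. There are boundedly many states, and they satisfy $1\le|c|\le k+1$. For a state $c$ we therefore have an exact sequence
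\[
0\to H^0(\Omega^1(\Sigma-c))\to M(a,c)\to H^1(\mathcal O(-c))\to0,
\]
with outer terms free of ranks $k+1-|c|$ and $|c|-1$. We use the cover by the sets $U_P=(\mathbb P^1\setminus\Sigma)\cup\{P\}$, $P\in\Sigma$. As a basis of $M(a,c)$ we take a fixed basis of $H^0$, followed by \v Cech cocycles whose function parts are fixed and whose form parts are affine-linear in $a$.

A letter $t$ sends the state $c$ to $c'=\lceil(c+w(t))/p\rceil$, which is the state of $(\xi+t)/p$. Let $a=t+pa'$. On the $p$-adic completion of $U_P$, lift the relative Frobenius by $\Phi_P^*(x-P')=(x-P)^p$, or by $\Phi_\infty^*x=x^p$. Put
\[
F_P(\varphi)=\Phi_P^*(\varphi)\,g^{-t}\,(\Phi_P^*x/x^p)^{-a_1'}(\Phi_P^*h'/h^p)^{a_2'},
\]
where $h'$ is the next conjugate of $h$. The last two bases are units congruent to $1$ modulo $p$. On overlaps, $F_P$ and $F_Q$ are homotopic through the Taylor series
\begin{equation}\label{eq:taylor}
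\omega\longmapsto\sum_{j\ge1}\frac{(\Phi_P^*x-\Phi_Q^*x)^j}{j!}\,F_Q\bigl(\partial^{j-1}(\omega/\dd x)\bigr),\qquad\partial=\nabla_{a'}/\dd x.
\end{equation}
This converges because $\partial^j/j!$ is integral. We obtain a $W$-linear map $F(a'):M(a',c')\to M(a,c)$. Let $\psi$ denote the relative Cartier operator.

\begin{lemma}\label{lem:F}
(a) The matrix $V=pF^{-1}$ exists and is integral. It has $|c'|-1$ elementary divisors equal to $p$, and the others are $1$. Modulo $p$, $V$ acts on $H^0(\Omega^1(\Sigma-c))$ by $\omega\mapsto\psi(g^t\omega)$, and the map induced by $F$ on $H^1$ is Serre dual to $\omega\mapsto\psi(g^{-t}\omega)$ on $H^0(\Omega^1(c))$.

(b) If $a'\equiv a''\pmod{p^b}$ with $b\ge0$, then $F(a')\equiv F(a'')\pmod{p^{b+1}}$.
\end{lemma}
\begin{proof}
(a) Modulo $p$, multiplication by $g^t$ turns $\nabla_a$ into $\dd$ and $c$ into $c+w(t)$. By the Cartier isomorphism, the cohomology sheaves are $\mathcal O(-c')$ and $\Omega^1(\Sigma'-c')$. This gives
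\[
0\to H^1(\mathcal O(-c'))/p\to M(a,c)/p\to H^0(\Omega^1(\Sigma'-c'))/p\to0.
\]
The first map is induced by $F$. On forms, the $F_P$ and \eqref{eq:taylor} are divisible by $p$, and $F_P/p$ induces the inverse Cartier operator. So $F/p$ on $H^0$ splits the second map. This gives the elementary divisors and shows that $V$ modulo $p$ is the second map. The last assertion is the duality between Frobenius and $\psi$.

(b) For $y\equiv1\pmod p$, changing an exponent of $y$ modulo $p^b$ changes the power by a multiple of $p^{b+1}$. The form parts of our basis and the operators $\partial^{j-1}$ are polynomial in $a'$ with integral coefficients, and they enter $F$ with a factor $p$. Finally, the target complexes and their bases agree modulo $p^{b+1}$.
\end{proof}

Given an initial state and a word $\bu=t_0\cdots t_{\ell-1}$ with value $[\bu]=\sum p^it_i$, let $V_\bu(a)$ be the composite of the $\ell$ maps $V$. Here $a$ is the parameter at the \emph{end} of the word, so the parameter at its beginning is $[\bu]+p^\ell a$.

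\begin{lemma}\label{lem:hol}
If $a\equiv\hat a\pmod{p^b}$ with $b\ge0$, then $V_\bu(a)=UV_\bu(\hat a)$ with $U\in\mathrm{GL}_k(W)$ and $U\equiv1\pmod{p^b}$.
\end{lemma}
\begin{proof}
For one letter, $U=1+V(a)(F(\hat a)-F(a))/p$, and Lemma~\ref{lem:F} applies. For a longer word, the parameters before the last letter agree modulo $p^{b+1}$, so induction gives a matrix $U_1\equiv1\pmod{p^{b+1}}$ there. Since $V$ and $pV^{-1}$ are integral, $VU_1V^{-1}\equiv1\pmod{p^b}$. By symmetry, $U^{-1}$ is also integral.
\end{proof}

Hence $\nu(\bu)=v_p(V_\bu(a))$ and $\operatorname{gap}\bu=\operatorname{gap}V_\bu(a)$ do not depend on $a$. A subword always carries the position and initial state that it inherits. The function $\nu$ is superadditive, and attaching a letter at either end increases it by $0$ or $1$.

\subsection{The trace formula and two special words}

Call $(J,S)\in(\Z/N)^2$ \emph{regular} if $J$, $\tilde J$ and all $e_jS$ are nonzero. To such a pair attach the points $\xi_i=(\tl Ji,\tl Si)$, the parameters $a_i=-\xi_i\in\Z_p^2$, and the states $c_i=\lceil w(\xi_i)\rceil$. These are compatible with the letters $t_i$ of $(J,S)$. The coordinates of $c_i-w(\xi_i)$ are $\tl Ji$, the $\tl{-e_jS}i$, and $\tl{\tilde J}i$. Therefore
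\begin{equation}\label{eq:c}
|c_i|=\tl Ji+\tl{\tilde J}i+\sum_j\tl{-e_jS}i,
\end{equation}
and the coordinates of $pc_{i+1}-c_i-w(t_i)$ at $0$ and $\infty$ are the $i$th digits of $J$ and $\tilde J$.

\begin{proposition}\label{prop:trace}
If $\bu$ is the full word of a regular pair, then $T(J,S)=-\operatorname{tr}V_\bu(a_0)$.
\end{proposition}
\begin{proof}
Let $Y$ be the smooth proper model of $y^N=x^Jh^{-S}$, so that $y=g^{a_0}$. The complex defining $M(a_0,c_0)$ is the part of the de Rham complex of $Y$ on which $\mu_N$ acts as it does on $y$. Since $y^q=yg^{-[\bu]}$, the composite of the $n$ maps $F$ is the crystalline $q$-Frobenius on this part. By the Lefschetz trace formula for Galois covers \cite{Katz}, its trace is $-T(-J,-S)$. By Poincar\'e duality, $q$ times its inverse has trace $-T(J,S)$.
\end{proof}

Let $\iota$ be the letter $(0,p-1)$. Any $j$ consecutive letters $\iota$ with $p^j>d+1$ lead to the state $c^*=(0,e_1,\dots,e_k,1-d)$, which $\iota$ fixes. Here $|c^*|=1$, and we use the basis $\omega_j=h\,\dd x/(x(1-\alpha_jx))$. Put
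\[
\Lambda=\operatorname{diag}(\alpha_j),\qquad\mathbf e=(e_1,\dots,e_k)^{\mathsf T},\qquad\Pi=\mathbf e\,(1,\dots,1).
\]

\begin{lemma}\label{lem:special}
(a) From the state $c^*$, we have $V_\iota(a_1,-1)=1$ for all $a_1\in\Z_p$.

(b) Let $\bu,\hat\bu$ have the same length $\ell$, both leading from $c^*$ to $c^*$, with $[\hat\bu]=[\bu]-(1,0)$. If $[\bu]+p^\ell a=(y,\varepsilon-1)$ and $y\ne d\varepsilon$, then
\[
V_{\hat\bu}(a)=V_\bu(a)\Bigl(1+\frac{\varepsilon}{y-d\varepsilon}\Pi\Bigr)\Lambda^{-1}.
\]

(c) If $k\ge2$, the word $\bz_\ell=(1,0)(0,1)(0,0)^{\ell-2}$ has $\nu=O(1)$ and gap at least $\ell-O(1)$.
\end{lemma}
\begin{proof}
(a) After division by $h$, the connection has no pole at $\alpha_j^{-1}$, so the residue there is defined on cohomology. The map $F$ multiplies it by $p$, because $\Phi_P^*x/x^p=1$ at the Teichm\"uller point $P=\alpha_j^{-1}$. Up to sign these residues are the coordinates in the basis $\omega_j$. Thus $F=p$.

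(b) By continuity we may assume that no coordinate of $w(a)$ is an integer. At each position, the inclusions between the complexes for different divisors $c$ then become quasi-isomorphisms after inverting $p$. The construction of $F$ commutes with these inclusions and with multiplication by integral powers of $x$ and $h$. Hence $V_\bu$ is multiplication by $g^{[\bu]}$ followed by a map independent of $\bu$, and $V_{\hat\bu}=V_\bu\circ x$. The formula follows from
\[
\alpha_jx\omega_j=\omega_j-h\frac{\dd x}x,\qquad
\nabla_{(y,\varepsilon-1)}h=(d\varepsilon-y)h\frac{\dd x}x-\varepsilon\sum_je_j\omega_j.
\]

(c) After $O(1)$ letters the state is $(0,1,\dots,1,0)$, of degree $k$. From there on, each $V$ has rank one modulo $p$ and fixes $\dd x/x$ modulo $p$.
\end{proof}

\section{Random products of Frobenius matrices}

In Sections 4 and 5 we assume $k\ge2$. The aim of this section is to show that a few random letters prevent cancellation between two arbitrary words.

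\subsection{Avoidance of subspaces}

Put $\Theta=1-\Pi/(d+1)$. We first verify Furstenberg's strong irreducibility condition.

\begin{lemma}\label{lem:irr}
Let $h$ be aperiodic over a field of characteristic $0$. No finite nonempty family of nonzero proper subspaces is invariant under both $\Lambda$ and $\Theta$.
\end{lemma}
\begin{proof}
Each member of such a family is stable under a power of $\Theta$. Since $\Pi^2=d\Pi$ and $1/(d+1)$ is not a root of unity, it is stable under $\Pi$. Hence each member $E$ is stable under all $\Pi_l=\Lambda^l\Pi\Lambda^{-l}$. The rows $(1,\dots,1)\Lambda^{-l}$ span the dual space, so the set $\mathcal L=\{l\in\Z:\Lambda^l\mathbf e\in E\}$ is nonempty. It is periodic, because a power of $\Lambda$ preserves $E$.

Let $\pi_j=\sum_ie_i\alpha_i^j$. We have $\Pi_{l-j}\Lambda^l\mathbf e=\pi_j\Lambda^{l-j}\mathbf e$, so $\mathcal L-j\subset\mathcal L$ whenever $\pi_j\ne0$. As $\log h=-\sum_{j\ge1}\pi_jX^j/j$ and $h$ is aperiodic, these $j$ have greatest common divisor $1$. Thus $\mathcal L=\Z$ and $E$ is the whole space, a contradiction.
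\end{proof}

The next lemma is a variant of the subspace avoidance of Gorodetski and Kleptsyn \cite{GK}.

\begin{lemma}\label{lem:avoid}
Given $\delta>0$ and $C_0$, there are $R$ and $C_1$ with the following property. Let $G_1,\dots,G_R$ be integral matrices with $v_p(\det G_i)\le C_0$. Let the $Y_i$ be independent and uniform on $\{1,\Lambda_i,\Theta\Lambda_i^{-1}\}$, where the $\Lambda_i$ are Frobenius conjugates of $\Lambda$. For any primitive row $y$ and primitive column $x$,
\[
\Pr\bigl[v_p(yG_RY_R\cdots G_1Y_1x)>C_1\bigr]\le\delta.
\]
\end{lemma}
\begin{proof}
First work over any field of characteristic $0$, with invertible $G_i$ and $x\ne0$. We show by induction on $e<k$ that, for $i$ large in terms of $k$ and $\delta$, the law of $G_iY_i\cdots G_1Y_1x$ gives mass at most $\delta$ to every $e$-dimensional subspace. The case $e=0$ is clear.

Let $\mu_1\ge\mu_2\ge\cdots$ be the largest masses of distinct $e$-dimensional subspaces at time $i$. The sums $s_j=\mu_1+\dots+\mu_j$ do not increase with $i$. Put $A=\lceil4/\delta\rceil$. After boundedly many steps, subspaces of smaller dimension have mass at most $A^{-2}$, so $s_A\le2$ and $\mu_A\le\delta/2$. If $\mu_1>\delta$, then $\mu_j-\mu_{j+1}\ge\delta/(2A)$ for some $j<A$. Take an optimal family of $j$ subspaces at time $i+1$. By Lemma~\ref{lem:irr}, its three preimages cannot all be the optimal family at time $i$. So $s_j$ drops by at least $\delta/(6A)$. Since $\sum_{j\le A}s_j\le2A$, this happens only boundedly often. This proves the assertion and determines $R$.

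If no $C_1$ existed for this $R$, take an ultraproduct $W^*$ of counterexamples with $C_1\to\infty$. The ring $W^*/\bigcap_jp^jW^*$ is a discrete valuation ring of characteristic $0$. Over it, $x$, $y$ and the $\det G_i$ are nonzero. The $\alpha_j$ are distinct and nonzero and $h$ is aperiodic, since this is so modulo $p$. The product now vanishes with probability greater than $\delta$, contradicting the first part.
\end{proof}

\subsection{Joining two words}

\begin{proposition}\label{prop:join}
For every $\delta>0$ there is $C$ such that the following holds. Let $\bu,\hat\bu$ be any words, and let $\by$ be a uniformly random word of length $C$. With probability at least $1-\delta$, for every initial state,
\[
\nu(\bu\by\hat\bu)\le\nu(\bu)+\nu(\hat\bu)+2C.
\]
\end{proposition}
\begin{proof}
There are boundedly many states, so it suffices to treat one of them with failure probability $2\delta$. Let $b$ be large and $a^*=(0,-1)$. For $l\in\{-1,0,1\}$, let $\bu_l$ be the word of length $3b$ with value $(p^b+l,\ p^{3b}-1-p^b)$. It ends in $\iota^{2b-1}$.

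\medskip\noindent{\bf Claim.} If $\bz$ ends in $\iota^{2b-1}$ and $a\equiv(l,-1)\pmod{p^b}$, then $V_\bz(a)=UV_\bz(a^*)$ with $U\equiv1\pmod{p^b}$.

\noindent{\it Proof of Claim.} By Lemma~\ref{lem:hol} we may take $a=(l,-1)$. The last $b$ matrices are then the identity by Lemma~\ref{lem:special}(a), as they are for $a^*$. Before them the parameter is $(p^bl,-1)\equiv a^*\pmod{p^b}$. Apply Lemma~\ref{lem:hol} again. $\square$

\medskip
Let $G=V_{\bu_0}(a^*)$, starting from $c^*$. All letters of $\bu_0$ but one equal $\iota$, so $v_p(\det G)\le C_0$ with $C_0$ independent of $b$. Lemma~\ref{lem:special}(b), with $\varepsilon=-p^b$ and $y=p^b$ or $p^b+1$, gives
\[
V_{\bu_{-1}}(a^*)=G\Theta\Lambda^{-1},\qquad V_{\bu_1}(a^*)\equiv G\Lambda\pmod{p^b}.
\]
Take $R$ and $C_1$ from Lemma~\ref{lem:avoid}, and fix a large $b>C_1$. Call the $3^R$ words $\iota^{2b}\bu_{l_1}\cdots\bu_{l_R}\iota^b$ \emph{mixers}, and divide $\by$ into slots of their common length. If $C\ge C_1$ is large, some slot contains a mixer with probability at least $1-\delta$. Condition on the location of the first such slot and on all letters outside it. The $l_i$ are then independent and uniform.

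Let $B_1$ be the matrix, at $a^*$, of everything before $\bu_{l_1}$. Let $B_2$ be the matrix of everything after $\bu_{l_R}$. Neither depends on the $l_i$. By the Claim, the matrix of the whole word is $B_2QB_1$ with
\[
Q\equiv G_RY_R\cdots G_1Y_1\pmod{p^b}
\]
and $G_i,Y_i$ as in Lemma~\ref{lem:avoid}. Apply that lemma to a row of $B_2$ and a column of $B_1$ of least valuation, scaled to be primitive. With probability at least $1-\delta$,
\[
\nu(\bu\by\hat\bu)\le v_p(B_1)+v_p(B_2)+C_1\le\nu(\bu)+\nu(\hat\bu)+2C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:long}
(a) The gap of a uniformly random word tends to infinity in probability with its length, simultaneously for all initial states.

(b) Let the word $\bu$ on an arc $I$ of length $\ell$ be nearly uniform given the word $\bz$ on an adjacent arc, possibly empty. Their concatenation has $\nu=\nu(\bz)+\kappa(I)+o(\ell)$ for any initial state, where $\kappa(I)$ depends only on $h$ and $I$.
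\end{lemma}
\begin{proof}
(a) Fix $\delta$, the corresponding $C$, and a large $L$. Divide the word into slots of length $C+L+C$. With high probability some slot has middle part $\bz_L$. Take the first one. Its two flanks are still uniform, so we may apply Proposition~\ref{prop:join} to each in turn. Since $v_p(\wedge^2\,\cdot\,)$ is superadditive and at least $2v_p$, the whole word has gap at least $\operatorname{gap}\bz_L-8C$, except with probability $2\delta$. Now use Lemma~\ref{lem:special}(c).

(b) Fix $\delta$ and $C$. Cut $\bu$ into pieces $\bu_j$ of a fixed length $L\ge C/\delta$, numbered away from $\bz$, and attach them to $\bz$ one at a time. Each step increases $\nu$ by an amount in $[\nu(\bu_j),L]$. By (E1) and Proposition~\ref{prop:join}, the increase exceeds $\nu(\bu_j)+2C$ with average probability at most $\delta+o(1)$.

Let $\nu^*$ denote $\nu$ for the initial state $c^*$. The difference $|\nu(\bu_j)-\nu^*(\bu_j)|$ is at most the waiting time for a run of $O(1)$ letters $\iota$, whose mean is $O(1)$. So the total increase is $\sum_j\nu^*(\bu_j)$, with mean error $O(\delta\ell)$. By (E1) and the weak law for martingales, this sum is within $o(\ell)$ of its mean under the uniform law. The same argument applies to a uniform word on $I$. Take $\kappa(I)$ to be the mean of $\nu^*$ on that word, and let $\delta\to0$.
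\end{proof}

\subsection{Valuations of the power sums}

Let $(J,S)$ be a random pair. Partition $\Z/n$ into at least five arcs with lengths in $[\ell,2\ell]$, where $\ell\to\infty$. Suppose that some arcs, no two of them adjacent, are \emph{marked}, and that the following holds uniformly over the arcs.

\medskip
(U) The word on each unmarked arc is nearly uniform given the words on the two arcs before it and the two arcs after it.

\medskip\noindent
By (E2), condition (U) also holds for each $(J+\eta,S)$ with $\eta\in\K$. All these pairs are regular with probability $1-o(1)$, because irregular pairs have only $O(p^{|I|})$ possible words on an arc $I$. We write $\nu_\eta(I)$ for $\nu$ of the word of $(J+\eta,S)$ on $I$.

\begin{proposition}\label{prop:val}
Assume (U), and let $\delta>0$. For large $\ell$ there are events $\mathcal E_j$, one for each unmarked arc, with the following properties. Each has probability at least $1-\delta$ and is determined by the letters and states of the pairs $(J+\eta,S)$ on three consecutive arcs. If these pairs are regular and all $\mathcal E_j$ occur, then $T(J,S)\ne0$ and, for all $\eta\in\K$,
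\[
v_p(T(J+\eta,S))-v_p(T(J,S))\ge\sum_{I\text{ marked}}\bigl(\nu_\eta(I)-\nu_0(I)\bigr)-\delta n.
\]
\end{proposition}
\begin{proof}
Take $C$ from Proposition~\ref{prop:join} for $\delta/5$. Choose $L\ge C$ so that a uniform word of length $L$ has gap greater than $8C$ with probability at least $1-\delta/5$. Apply (E1) from both ends of the $j$th unmarked arc. In its middle third we find a subarc $B_j$ of length $L$ whose word is asymptotically uniform given the earlier letters, and also given the later letters, of the five arcs in (U).

Let $M_j$ be the arc between $B_j$ and $B_{j+1}$. Apply Proposition~\ref{prop:join} to the last $C$ letters of $B_j$, and then to the first $C$ letters of $B_{j+1}$. With probability at least $1-3\delta/5-o(1)$, the word of $(J,S)$ on $B_j$ has gap greater than $8C$, and
\[
\nu_0(B_jM_jB_{j+1})\le\nu_0(B_j)+\nu_0(M_j)+\nu_0(B_{j+1})+4C.
\]
The arc $M_j$ consists of parts $I_1,I_2$ of two unmarked arcs, separated by an arc $I$ which is marked or empty. Two applications of Lemma~\ref{lem:long}(b) show that, with probability $1-o(1)$,
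\[
|\nu_\eta(M_j)-\nu_\eta(I)-\kappa(I_1)-\kappa(I_2)|\le\delta\ell/3\quad\text{for all }\eta.
\]
Let $\mathcal E_j$ be the conjunction of these three statements.

By Proposition~\ref{prop:trace} and Lemma~\ref{lem:AP}, we then have $v_p(T(J,S))\le\sum_j(\nu_0(M_j)+L+4C)$. Superadditivity gives $v_p(T(J+\eta,S))\ge\sum_j\nu_\eta(M_j)$. There are at most $n/\ell$ indices $j$, and the result follows.
\end{proof}

With no marked arcs and $\ell$ a small multiple of $n$, Lemma~\ref{lem:digits}(a) gives a nonvanishing theorem for thin groups of characters.

\begin{theorem}
Fix $\varepsilon>0$, and let $h$ be aperiodic of degree at most $D$ with $k\ge2$. Suppose that no nonzero linear form of height at most $q^\varepsilon$ vanishes on a subgroup of $(\Z/N)^2$. Then $T(J,S)\ne0$ for a proportion $1-o(1)$ of its elements, as $n\to\infty$.
\end{theorem}

\section{Separation of the twisted sums}

We now make the term $\eta=0$ dominate \eqref{eq:hermite}, under the following standing assumption.

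\begin{hypothesis}\label{hyp}
We are given a sequence of data with $k\ge2$, a constant $A$, and numbers $\lambda\to\infty$. The integer vector $(J_0,S_0)$ has height at most $p^{A\lambda}$ and is congruent modulo $N$ to a multiple of $(-r,sm)$. No nonzero linear form of height at most $p^\lambda$ vanishes modulo $N$ at $(J_0,S_0)$. Finally, either (I) $n=O(\lambda)$ and $S_0=sm$, or (II) $\lambda=o(n)$.
\end{hypothesis}

\begin{proposition}\label{prop:sep}
Under Hypothesis~\ref{hyp}, some member of the sequence violates \eqref{eq:hermite}.
\end{proposition}

We shall prescribe digits on one arc so as to favour $\eta=0$. This may constrain the digits on other arcs. We show that there are at most two such arcs and that they cannot cancel the advantage.

\subsection{Arcs with constant digits}

We say that digits on an arc of length $\ell$ are \emph{constant} if, apart from the first $o(\ell)$, they are all $0$ or all $p-1$.

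\begin{lemma}\label{lem:const}
Let all pairs $(J+\eta,S)$ be regular, let $I$ have length $\ell\to\infty$, and let $\eta\in\K\setminus\{0\}$.

(a) Suppose that the digits of $J$ or of $\tilde J$ on $I$ are constant, and that the tails of $S$ on $I$ become equidistributed. Then $\nu_\eta(I)\ge\ell/(2sd)-o(\ell)$. Moreover, $\nu_0(I)=o(\ell)$ if the constant digit is $0$, and $\nu_0(I)\le\ell/2+o(\ell)$ if it is $p-1$.

(b) Suppose that the digits of both $J$ and $S$ are constant. If those of $S$ are $0$, then $\nu_\eta(I)=\ell-o(\ell)$. If they are $p-1$, then $\nu_0(I)\le\ell/2+o(\ell)$.
\end{lemma}
\begin{proof}
We treat $J$; for $\tilde J$, use the point $\infty$ in place of $0$. At all but $o(\ell)$ positions, $\tl{J+\eta}i\ge1/(2s)$. If also $\tl Si<1/(2sd)$, then \eqref{eq:c} gives $|c_i|=k+1$ for $(J+\eta,S)$, and the matrix arriving at $i$ is divisible by $p$. This proves both statements on $\nu_\eta$.

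In the remaining case of (b), \eqref{eq:c} gives $|c_i|\le2$ at all but $o(\ell)$ positions. The determinant of the product has valuation at most $\ell+o(\ell)$, so $\nu_0(I)\le\ell/k+o(\ell)$.

Suppose in (a) that the digit is $0$. Within $o(\ell)$ steps we reach a position in the constant stretch where $\tl Si$ is close to $1$, so that $|c_i|\le k$. Some section of $\Omega^1(\Sigma-c_i)$ then generates this sheaf at $0$ modulo $p$. The maps $\omega\mapsto\psi(g^t\omega)$ preserve this property as long as the digit is $0$. Thus the rest of the product is nonzero modulo $p$.

Suppose that the digit is $p-1$. Start instead at a position with $\tl Si$ small, so that $|c_i|\ge2$. The same argument applies to $\omega\mapsto\psi(g^{-t}\omega)$ on $H^0(\Omega^1(c_i))$. It shows that the product of the remaining matrices $F$ is nonzero modulo $p$. Hence the product of the matrices $V$ on $I$ has an elementary divisor of valuation $\ell-o(\ell)$. By \eqref{eq:c}, the mean of $|c_i|$ is $(k+3)/2+o(1)$, so the determinant has valuation $(k+1)\ell/2+o(\ell)$. The other $k-1$ elementary divisors therefore have mean valuation $\ell/2+o(\ell)$.
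\end{proof}

\subsection{Relations between distant arcs}

We regard $J$, $S$ and $\tilde J$ as linear forms. A \emph{link of shift $i$} is a congruence $L\equiv p^iL'\pmod N$ valid at $(J_0,S_0)$, where $L\ne0$ and $L'$ are linear forms of height at most $p^\lambda$.

\begin{lemma}\label{lem:link}
Let $L_1\equiv p^iL_1'$ and $L_2\equiv p^jL_2'$ be links of height at most $p^b$. Then
\begin{equation}\label{eq:det}
sm\det(L_1-p^iL_1',\ L_2-p^jL_2')\equiv0\pmod N.
\end{equation}
If $L_1,L_2$ are linearly independent, then $\min(\|i\|,\|j\|,\|i+j\|)\le2b+O(1)$. In case (II), every link has $\|i\|\le(A+2)\lambda$.
\end{lemma}
\begin{proof}
In case (I), the determinant annihilates $S_0=sm$. In case (II), Lemma~\ref{lem:digits}(b) gives the bound on $\|i\|$. All numbers involved are then $q^{o(1)}$, so the links are equalities in $\mathbb Q$ and the determinant is zero. For the middle assertion, expand \eqref{eq:det} and apply Lemma~\ref{lem:digits}(b) with $z_0=sm\det(L_1,L_2)$.
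\end{proof}

\begin{lemma}\label{lem:cases}
Along a subsequence, one of the following holds for some $\varepsilon_0>0$.

(A) For $Z=J$ or for $Z=\tilde J$, there is no link $uZ\equiv p^iL$ of height at most $p^{\varepsilon_0\lambda}$ with $\|i\|\ge\lambda/20$.

(B) There is a link $uJ\equiv p^iu'\tilde J$ of height $p^{o(\lambda)}$ with $\|i\|,\|2i\|\ge\varepsilon_0\lambda$.

(C) We have $M(J,S)\equiv p^i\mathcal A(J,S)$, where the integer $M>0$ and the nonsingular matrix $\mathcal A$ have height $p^{o(\lambda)}$, and $\|i\|\ge\varepsilon_0\lambda$, $\|2i\|=o(\lambda)$.
\end{lemma}
\begin{proof}
If (A) fails, there are links $u_1J\equiv p^iL_1$ and $u_2\tilde J\equiv p^jL_2$ of height $p^{o(\lambda)}$ with $\|i\|,\|j\|\ge\lambda/20$. Lemma~\ref{lem:link} gives $\|i+j\|=o(\lambda)$. Absorbing a power of $p$ into the coefficients, we may take $j=-i$.

If $\|2i\|\ge\varepsilon_0\lambda$, then by Lemma~\ref{lem:digits}(b) the coefficient of $p^i$ in \eqref{eq:det} vanishes. So $L_1$ is a multiple of $\tilde J$, which is (B). If $\|2i\|=o(\lambda)$, we may instead take $j=i$ and solve for $(J,S)$. This gives (C), since a singular $\mathcal A$ would produce a linear form excluded by Hypothesis~\ref{hyp}.
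\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}

Fix $\varepsilon>0$ sufficiently small in terms of $\varepsilon_0$. Put $\ell=\lfloor\varepsilon^2\lambda\rfloor$, and let $I$ be an arc of length $\ell$. Let $(J^\flat,S^\flat)=z(J_0,S_0)$ with $z$ uniform in $\Z/N$.

In case (A), put $M=1$, condition on the digits of $Z^\flat$ being $0$ on $I$, and mark $I$. In cases (B) and (C), condition on $(J^\flat,S^\flat)$ having the word $\bz_\ell$ on $I$. In case (B), put $M=d|uu'|$ and mark $I$ and $I\pm i$. In case (C), mark $I$ and $I+i$. In all cases set $(J,S)=M(J^\flat,S^\flat)$, and partition the remaining positions into unmarked arcs.

\medskip\noindent{\bf Claim 1.} Condition (U) holds. The digits of $S$ are nearly uniform on $I$ in case (A), and on $I\pm i$ in case (B).

\noindent{\it Proof of Claim 1.} Call five consecutive arcs a \emph{window}. We apply Lemma~\ref{lem:digits}(a) before conditioning. Its error term is multiplicative, so the digits that are not prescribed remain asymptotically uniform afterwards.

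In case (A), a window within distance $\lambda/10$ of $I$ lies with $I$ in an arc of length $\lambda/6$, on which $(Z,S)$ has asymptotically uniform digits. For any other window, apply the lemma to $(Z,p^jJ,p^jS)$, where the shift $j$ moves the window onto $I$. Then use (E2).

In cases (B) and (C), let $\mathcal N$ be the arc of length $\varepsilon\lambda$ with $I$ at its centre. A window contained in $\mathcal N$ is handled as before. So is a window in $\mathcal N+i$ in case (C), since the word of $(J,S)$ there is the word of $\mathcal A(J^\flat,S^\flat)$ on $\mathcal N$.

In case (B), the forms $J,S,p^{-i}\tilde J$ satisfy no relation of height at most $p^{5\varepsilon\lambda}$. Indeed, such a relation would be a link $L\equiv p^{-i}u''\tilde J$. Compare it with $u'\tilde J\equiv p^{-i}uJ$. If $L$ and $\tilde J$ are independent, this contradicts Lemma~\ref{lem:link}. Otherwise, eliminating the left sides contradicts Hypothesis~\ref{hyp}. So $(J^\flat,S^\flat,p^{-i}\tilde J^\flat)$ has asymptotically uniform digits on $\mathcal N$ before conditioning. Now $p^{-i}(J,S)$ is the image of $(\tilde J^\flat,p^{-i}\tilde J^\flat)$ under a nonsingular integer matrix of height $p^{o(\ell)}$. By (E2), both assertions follow on $\mathcal N+i$. The arc $\mathcal N-i$ is symmetric.

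For a remaining window, the shift $j$ is at distance at least $\varepsilon\lambda/3$ from $0$ and $\pm i$. Any link $L\equiv p^jL'$ can be paired with a known link of shift $\pm i$ whose left side is independent of $L$. By Lemma~\ref{lem:link}, its height exceeds $p^{50\ell}$. So Lemma~\ref{lem:digits}(a) applies to $(J^\flat,S^\flat,p^jJ^\flat,p^jS^\flat)$, and (E2) finishes the proof. $\square$

\medskip\noindent{\bf Claim 2.} With probability $1-o(1)$, every $\eta\in\K\setminus\{0\}$ satisfies
\begin{equation}\label{eq:gain}
\sum_{I'\text{ marked}}\bigl(\nu_\eta(I')-\nu_0(I')\bigr)\ge\frac{\ell}{3sd}.
\end{equation}

\noindent{\it Proof of Claim 2.} Case (A) is Lemma~\ref{lem:const}(a). In the other cases, the tails of $J$, $\tilde J$ and $S$ on $I$ are positive and $o(1)$ after the first $o(\ell)$ positions. So $\nu_0(I)=o(\ell)$ as in Lemma~\ref{lem:special}(c), and by Lemma~\ref{lem:const}(b) the arc $I$ contributes $\ell-o(\ell)$.

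In case (B), $J$ is an integer multiple of $p^i\tilde J^\flat$ with multiplier $p^{o(\ell)}$, so it has constant digits on $I+i$. Likewise $\tilde J$ has constant digits on $I-i$. By Lemma~\ref{lem:const}(a), each of these arcs contributes at least $\ell/(2sd)-\ell/2-o(\ell)$.

In case (C), $J$ and $S$ have constant digits on $I+i$. By Lemma~\ref{lem:const}(b), this arc contributes at least $-\ell/2-o(\ell)$. $\square$

\medskip
In case (I) there are boundedly many arcs and $n=O(\ell)$. Apply Proposition~\ref{prop:val} with $\delta$ small. With positive probability, $T(J,S)$ is nonzero and has smaller valuation than every other term of \eqref{eq:hermite}, as required.

In case (II) we repeat the construction around the circle. Divide $\Z/n$ into \emph{cells} with lengths between $B\lambda$ and $2B\lambda$, where $B=100(A+2)$, and place a copy of $I$ at the centre of each. By Lemma~\ref{lem:link}, the associated marked arcs lie well inside the same cell.

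The $(A+2)\lambda$ digits of $z$ below a position determine all the relevant tails there to within $O(p^{-\lambda})$. They therefore determine the letter and the state, and certify regularity, except with probability $O(p^{-\lambda})$. Summed over $O(\lambda)$ positions, this is negligible compared with $p^{-2\ell}$. So we may replace the conditioning event by the event that the digits of $z$ within $(A+3)\lambda$ of $I$ force it.

Choose the digits of $z$ independently in different cells, subject to this event in each cell. The law of any window is within total variation $o(1)$ of its law when only the nearest event is imposed. Hence (U) holds, and each cell satisfies \eqref{eq:gain} with probability $1-o(1)$. Strengthen each $\mathcal E_j$, and each instance of \eqref{eq:gain}, by requiring that the nearby digits of $z$ force it and force regularity. Each resulting event depends on at most two adjacent cells and fails with probability at most $2\delta$. The number of events per cell is bounded independently of $\delta$. For small $\delta$, the Lov\'asz local lemma \cite[Chapter 5]{AS} shows that they can all hold at once. The sum of \eqref{eq:gain} over the cells then exceeds $\delta n$, and Proposition~\ref{prop:val} again contradicts \eqref{eq:hermite}. \qed

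\section{Powers of binomials}

\begin{proposition}\label{prop:binom}
If $k=1$, $q$ is large and $f$ permutes $\F_q$, then $r+D\equiv p^jr\pmod N$ for some $j$.
\end{proposition}
\begin{proof}
Here $d=1$ and $D=sm$, so $(J,\tilde J)=z(-r,r+D)$. Put $\sigma(Z)=\sum_i\tl Zi$. For regular pairs, Proposition~\ref{prop:trace} and \eqref{eq:c} give Stickelberger's formula
\begin{equation}\label{eq:stick}
v_p(T(J+\eta,S))=\sigma(J+\eta)+\sigma(\tilde J-\eta)-\sigma(S).
\end{equation}
Suppose that $\gcd(r,N)>sD$, and take $z=N/\gcd(r,N)$. Then $T(J,S)=T(0,S)=-1$ and $0<\tl S0<1/s$. By \eqref{eq:c}, all other terms of \eqref{eq:hermite} are divisible by $p$, a contradiction. Thus $\gcd(r,N)\le sD$, and likewise $\gcd(r+D,N)\le sD$. In particular, all but $O(1)$ values of $z$ give only regular pairs.

Take a sequence of counterexamples with $q\to\infty$. It suffices to find unboundedly many $z$ for which $\eta=0$ is the only minimizer of \eqref{eq:stick}.

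\medskip\noindent{\bf Case 1.} For some $\varepsilon>0$ and along a subsequence, there is no nontrivial relation $uJ\equiv p^iu'\tilde J$ of height at most $q^\varepsilon$, for any $i$.

Condition a uniform $z$ on the digits of $J$ being $0$ on an arc of length $\ell=\lfloor\varepsilon n/5\rfloor$. By Lemma~\ref{lem:digits}(a), $\sigma(\tilde J-\eta)=n/2+o(n)$ for all $\eta$. The other digits of $J$ are nearly uniform, since $J$ ranges over a subgroup of bounded index. So $\sigma(J)=(n-\ell)/2+o(n)$, and $\sigma(J+\eta)$ exceeds this by at least $\ell/s-o(n)$ for $\eta\ne0$. This is what we need.

\medskip\noindent{\bf Case 2.} There is a relation $\Delta(bJ-a\hat J)\equiv0$, where $\hat J=p^i\tilde J$ and $\Delta,a,b$ are nonzero integers of size $q^{o(1)}$.

We may assume $\gcd(a,b)=1$ and $p\nmid ab$. Since $\sigma$ is invariant under multiplication by $p$, the roles of $J$ and $\hat J$ are symmetric, and we may also assume $a\ge|b|$. The group of pairs $(J,\hat J)$ contains $M(a,b)$ for some positive integer $M=q^{o(1)}$. Let $(J_1,\hat J_1)=(0,0)$, unless $(a,b)=(1,-1)$. In that case let it be the pair given by $z=1$; then $J_1+\hat J_1\ne0$, because the conclusion of the proposition fails. We consider the pairs
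\[
(J,\hat J)=(J_1,\hat J_1)+y(a,b),\qquad M\mid y.
\]
Divide $\Z/n$ into arcs of length about $\ell$, where $\ell=o(n)$ and $\log|nM\Delta ab|=o(\ell)$. One arc of digits of $y$ is reserved to arrange $M\mid y$, which yields unboundedly many pairs. For each other arc, choose $\theta$ independently and uniformly in $\frac1{sa}\Z/\Z$. Fix the digits of $y$ there so that, at the top $x$ of the arc,
\[
\tl yx\equiv\theta-\tl{J_1}x/a+\rho\pmod1,\qquad0<|\rho|=O(p^{-\ell}),
\]
with $\rho>0$ exactly when $a\theta\equiv0$. We ignore $o(\ell)$ positions of each arc and errors $o(1)$ in the tails.

Each tail of $J$ is a uniform element of $\frac1s\Z/\Z$, perturbed upwards at $0$ and downwards elsewhere. Its mean is $\frac12-\frac1{2s}$, while for $J+\eta$ with $\eta\ne0$ the mean is $\frac12+\frac1{2s}$. Each tail of $\hat J$ is a perturbation of a uniform element of a coset of the subgroup of order $e=sa/\gcd(s,b)$. After any twist, its mean is within $1/(2e)$ of $1/2$.

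If $a>|b|$, then $e\ge s+1$, so $\eta=0$ has a mean advantage of at least $\frac1s-\frac1{s+1}$ per position. If $a=|b|=1$, the coset is stable under twists and consists of points of order dividing $s\Delta$. The means for $\hat J$ are therefore the same for all twists, unless the coset contains $0$. In that event our choice of $(J_1,\hat J_1)$ ensures that $0$ is perturbed upwards when $\eta=0$, which gives the least possible mean. So the advantage is at least $1/s$. The weak law of large numbers over the arcs completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Let $(u,v)$ be a nonzero integer vector of least height $\mathcal H$ with $ur\equiv vm\pmod N$. Write $(u,v)=\Delta(u_1,v_1)$, where $\Delta>0$ and $(u_1,v_1)$ is primitive of height $\mathcal H_1$. To verify Hypothesis~\ref{hyp}, we bound $\Delta$ by an irreducibility argument in the spirit of Zannier \cite{Zan}.

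\begin{lemma}\label{lem:weil}
If $k\ge2$, $f$ permutes $\F_q$, $q$ is large and $\mathcal H\le q^{1/5}$, then $\Delta=O(\mathcal H_1^7)$.
\end{lemma}
\begin{proof}
Note that $u\ne0$. Let $E=\overline{\F}_p$ and
\[
P=Bh(\mu^sy^s)-h(y^s).
\]
If $P=0$ at a point with $(\mu,B)=(\beta^m,\beta^r)$, then $f(\mu y)=f(y)$. Introduce coordinates $\xi,\zeta$ by $\mu=\xi^{u_1}\zeta^a$ and $B=\xi^{v_1}\zeta^b$, where $u_1b-v_1a=1$ and $|a|,|b|\le\mathcal H_1$. Then $\zeta=B^{u_1}\mu^{-v_1}$. Let $e$ be the prime-to-$p$ part of $sd$.

\medskip\noindent{\bf Claim.} As a polynomial in $y$, $P$ is irreducible over $\overline{E(\zeta)}(\xi^{1/e})$.

\noindent{\it Proof of Claim.} The polynomial $P$ is irreducible over $E(\mu,B)$, with root field $L=E(\mu,y)$. The multiplicities of $h$ have greatest common divisor $1$. So $\mu$ and $B$, and hence $\xi$ and $\zeta$, are independent modulo $l$th powers in $L$ for every prime $l$. By Kummer theory, $L_1=L(\xi^{1/e})$ has degree $e$ over $L$, and $\zeta$ is not an $l$th power in $L_1$. For $l=p$ the latter holds by separability.

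On the divisor $y=0$ we have $B=1$, and on $y=\infty$ we have $B=\mu^{-sd}$. On at least one of them, $\zeta$ is a nonconstant power of $\mu$. The algebraic closure of $E(\zeta)$ in $L_1$ embeds in a residue field above that divisor, hence in $E(\mu^{1/e})$. It is therefore generated by a root of $\zeta$, and so equals $E(\zeta)$. As $\zeta\notin L_1^p$, the extension $L_1/E(\zeta)$ is regular. $\square$

\medskip
By Kaltofen's effective Noether theorem \cite{Kal}, absolute irreducibility in degree $t$ is detected in every characteristic by polynomials of degree $O(t^6)$ in the coefficients. Apply this to $P$ in the variables $y$ and $\xi^{1/e}$, after clearing denominators and removing the content. It follows that $P$ remains irreducible of degree $sd$ over $E(\xi^{1/e})$ for all but $O(\mathcal H_1^7)$ values of $\zeta$.

By minimality, $u_1r-v_1m$ has order exactly $\Delta$ in $\Z/N$. So the points $(\beta^m,\beta^r)$, $\beta\in\F_q^*$, have $\Delta$ different $\zeta$-coordinates. If the lemma fails, one of them, say $(\xi_0,\zeta_0)$, has a good value $\zeta_0$. Replacing $\beta$ by $\beta z^u$, we see that these points include all $(\xi_0z^{\Delta'},\zeta_0)$ with $z\in\F_q^*$, where $\Delta'$ is the prime-to-$p$ part of $\Delta m$.

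The root field of $P|_{\zeta=\zeta_0}$ meets $E(\xi^{1/\Delta'})$ in $E(\xi^{1/e'})$ for some $e'\mid e$, and hence trivially. We therefore obtain an absolutely irreducible curve in $(y,z)$ over $\F_q$, of degree $O(\mathcal H)$. By the Weil bound it has at least $q-O(\mathcal H^2\sqrt q)$ rational points. One of them has $yz\ne0$ and $\mu\ne1$, contradicting the injectivity of $f$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Suppose that no constant $C$ exists, and take counterexamples with $C\to\infty$. Then $q\to\infty$ and $\mathcal H\to\infty$. Passing to a subsequence, we may assume that $s,m,d,k$ are constant. If $k=1$, Proposition~\ref{prop:binom} gives (ii). So $k\ge2$.

If $\log\mathcal H/\log q$ stays bounded away from $0$ along a subsequence, reduce $r$ modulo $N$ and take $(J_0,S_0)=(-r,sm)$ and $\lambda=\frac12\log_p\mathcal H$. Then Hypothesis~\ref{hyp} holds with (I).

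Otherwise $\mathcal H=q^{o(1)}$, and Lemma~\ref{lem:weil} gives $\mathcal H=O(\mathcal H_1^8)$. Take
\[
(J_0,S_0)=\Delta m(-v_1,su_1)\equiv u(-r,sm),\qquad\lambda=\tfrac12\log_p\mathcal H_1.
\]
A linear form of height at most $p^\lambda$ that vanishes modulo $N$ at $(J_0,S_0)$ vanishes there over $\Z$. If it is nonzero, its height is then at least $\mathcal H_1/s>p^\lambda$, which is absurd. So Hypothesis~\ref{hyp} holds with (II) and $A=17$.

In both cases Proposition~\ref{prop:sep} contradicts the permutation property of $f$. \qed

\end{document}
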